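\documentclass[aps,pra,twocolumn,notitlepage,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nb}{\bar n}

\begin{document}
\title{Finest isotropic sub-Planck structures and optimal displacement sensitivity of SU(1,1) states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sub-Planck features allow a quantum state to detect displacements that a coherent state cannot resolve. For the SU(1,1) group, superpositions of $N$ coherent states on a circle were recently shown to make these features nearly isotropic. Here, we determine how fine such a feature can be for an arbitrary state, and we construct states that reach the limit. For every Bargmann index $k\ge1/4$ and every sub-Planck radius, we find the exact minimum energy needed to bring the overlap down to a prescribed level in all directions. The optimum is exactly isotropic and contains at most two number states, while every circular state needs strictly more energy. For two bosonic modes with a large mean photon number $M$, the zero contour of the overlap, whatever its shape, cannot fit inside a radius smaller than $2.3622/M$ to leading order. A superposition of the vacuum and one two-mode number state attains this radius. We also construct states whose overlap remains negligible at all larger displacements, and show that the best radius for this stronger task is $4.0122/M$. The last constant is twice the lowest Dirichlet eigenvalue of $\sqrt{-\nabla^2}$ on the unit disk. All bounds allow mixed states and ancillas.
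\end{abstract}
\maketitle

\section{INTRODUCTION}

The uncertainty principle bounds the phase-space area that a state occupies, but interference can produce much smaller features within that area~\cite{Zurek}. These sub-Planck structures set the displacement at which a state becomes distinguishable from its original form, and are therefore a resource for metrology~\cite{Toscano}. When the direction of the displacement is unknown, the features must be fine in every direction. For the Heisenberg-Weyl (HW) group, this has motivated superpositions of many coherent states on a circle~\cite{Shukla,Tang,Tan}.

For the SU(1,1) group, whose displacements are squeezing operations, the four-component compass state has features of size $1/k$, where $k$ is the Bargmann index~\cite{Akhtar22}. Akhtar, Peng, Aziz, Yang, and Wang~\cite{Akhtar26} extended it to circular states with an even number $N\ge6$ of components. By evaluating Wigner functions and overlaps, they observed that the central feature becomes rounder as $N$ grows. Their work, which is the starting point of ours, concerns one family of states and leaves open how fine an isotropic feature can be at a given energy.

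Number states are natural competitors. In the HW case their overlap is isotropic and vanishes at the zeros of a Laguerre polynomial~\cite{Wolf,Gorshenin}. They also maximize the Fisher information for a displacement of random phase~\cite{Gorecki,Grochowski}. Twin-Fock states give Heisenberg scaling in the local estimation of SU(1,1) parameters~\cite{Du}. These optimality and scaling results concern the Fisher information, which does not determine where the overlap vanishes. To our knowledge, the latter optimization has not been solved.

In this work, we solve it over all states. We obtain the exact optimum at finite energy, the sharp large-energy limit for contours of any shape, and the sharp limit when revivals of the overlap are forbidden. Two of our tools are established ones. Phase averaging reduces a phase-covariant problem to a problem about number distributions~\cite{NairYen,Sharma}, and a supporting line converts a mean-energy constraint into an overlap bound, as in the Margolus-Levitin argument~\cite{ML}. The main new step is to identify the supporting lines of the oscillating sequence of SU(1,1) matrix elements.

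Section~\ref{sec:theory} defines the measures of sensitivity, and Sec.~\ref{sec:setup} collects the SU(1,1) formulas. Section~\ref{sec:main} analyzes the circular states and then derives the optimal ones. Section~\ref{sec:summary} concludes, and the Appendixes prove the technical steps.

\section{MAIN THEORY}\label{sec:theory}

A probe is any state $\hat\rho$ of the system and an optional ancilla, on which the displacement $\hat D(\delta)$ does not act. Its overlap amplitude and overlap are
\begin{equation}
\chi(\delta)=\mathrm{tr}[\hat\rho\hat D(\delta)],\qquad S(\delta)=|\chi(\delta)|^2 .
\end{equation}
For a pure probe, $S$ is the overlap used in Refs.~\cite{Akhtar22,Akhtar26}. It is the probability that a projection onto the probe misses the displacement. For a mixed probe, the fidelity between the original and displaced states is at least $S$, as is seen by purifying $\hat\rho$. Our bounds thus apply to the fidelity as well.

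We use three measures of sensitivity. The first asks that $S\le\epsilon$ on a whole circle, so that a displacement of known size and unknown direction is missed with probability at most $\epsilon$. The second makes room for anisotropic features. We define the \emph{resolution} $R_\epsilon$ as the smallest $R$ such that every ray from the origin contains a point with $|\delta|\le R$ and $S(\delta)\le\epsilon$, and set $R_\epsilon=\infty$ if there is none. In particular, $R_0$ is the outer radius of the central zero contour. The third measure asks that $S$ be small for \emph{all} $|\delta|\ge R$, which is needed when the size is also unknown.

\section{SETUP OF THE SU(1,1) GROUP}\label{sec:setup}

The representation with Bargmann index $k$ has the basis $\ket{k,n}$, $n=0,1,\dots$, with
\begin{align}
\hat K_0\ket{k,n}&=(k+n)\ket{k,n},\\
\hat K_+\ket{k,n}&=\sqrt{(n+1)(n+2k)}\ket{k,n+1},
\end{align}
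and $\hat K_-=\hat K_+^\dagger$~\cite{Perelomov}. We take $k\ge1/4$, which covers the one- and two-mode realizations, and measure energy by $\nb=\braket{\hat K_0}-k$.

For two modes, $\hat K_+=\hat a_1^\dagger\hat a_2^\dagger$, and the difference $n_1-n_2$ is conserved. The Fock states $\ket{n+\Delta,n}$ span a sector with $k=(\Delta+1)/2$. When several sectors are allowed, we measure energy by
\begin{equation}
M=2\braket{\hat K_0}=\braket{\hat n_1+\hat n_2}+1 .
\end{equation}

The displacement to the point $\delta=\ee^{\ii\varphi}\tanh r$ of the Poincar\'e disk is
\begin{equation}
\hat D(\delta)=\ee^{\ii r\hat Q_\varphi}
=\ee^{\delta\hat K_+}(1-t)^{\hat K_0}\ee^{-\delta^*\hat K_-},
\end{equation}
where $t=|\delta|^2$ and $\ii\hat Q_\varphi=\ee^{\ii\varphi}\hat K_+-\ee^{-\ii\varphi}\hat K_-$. Expanding the ordered form and using Pfaff's transformation gives the standard diagonal elements
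\begin{align}
d_n&=\bra{k,n}\hat D(\delta)\ket{k,n}=(1-t)^k y_n,\\
y_n&={}_2F_1(-n,n+2k;1;t)=P_n^{(0,2k-1)}(1-2t),\label{eq:y}
\end{align}
where $P_n^{(0,2k-1)}$ is a Jacobi polynomial. A rotation of $\delta$ conjugates $\hat D$ by $\ee^{\ii\varphi\hat K_0}$. Hence a probe with number distribution $p_n$ satisfies
\begin{equation}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\chi(\ee^{\ii\varphi}\sqrt t)=(1-t)^k\sum_n p_ny_n .\label{eq:avg}
\end{equation}

We also need the Bessel limit derived in Appendix~\ref{app:series}. Uniformly for bounded $x_n$,
\begin{equation}
\begin{split}
d_n&=J_0(x_n)+O\big((2k+1)t\big),\\
x_n&=2|\delta|\sqrt{n(n+2k)} .
\end{split}\label{eq:bessel}
\end{equation}
We write $j\approx2.4048$ for the first zero of $J_0$. For $0\le\epsilon<1$, we let $j_\epsilon\in(0,j]$ solve $J_0(j_\epsilon)=\sqrt\epsilon$.

\section{OPTIMAL SU(1,1) SUPERPOSITIONS}\label{sec:main}

\subsection{Anisotropic features of circular states}

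The circular state of Ref.~\cite{Akhtar26} is proportional to $\sum_{l=0}^{N-1}\ket{\zeta_l}$, where $\ket\zeta=\hat D(\zeta)\ket{k,0}$ and $\zeta_l=\ee^{2\pi\ii l/N}\tanh(\tau/2)$, with $\tau>0$. It is the projection of $\ket{\zeta_0}$ onto the levels $n=0,N,2N,\dots$. At fixed $k$ and $\tau$ it tends to $\ket{k,0}$ as $N\to\infty$, so adding components eventually removes the sub-Planck structure.

The useful regime is $k\to\infty$ at fixed $N$ and $\tau$. In the matrix element
\begin{equation}
\bra{\zeta'}\hat D(\delta)\ket\zeta=
\frac{[(1-|\zeta'|^2)(1-|\zeta|^2)(1-t)]^k}{(1-\zeta'^*\zeta-\zeta'^*\delta+\delta^*\zeta)^{2k}},
\end{equation}
keep $X=2k|\delta|\sinh\tau$ bounded. The terms with $\zeta'\ne\zeta$ are then exponentially small, and
\begin{equation}
\chi(\delta)\to\frac1N\sum_{l=0}^{N-1}\ee^{\ii X\sin(\varphi-2\pi l/N)}\label{eq:circ}
\end{equation}
uniformly. In this limit $M\sim2k\cosh\tau$.

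To bound a direction-dependent contour, we introduce
\begin{align}
f(z)&=\cos(\min\{|z|,\pi\}),\\
G(x)&=\frac2\pi\int_0^{\pi/2}f(x\cos\theta)\,d\theta .
\end{align}
The function $G$ is decreasing and equals $J_0$ on $[0,\pi]$. Moreover,
\begin{equation}
f(rz)\le\cos(r'z)\quad\text{for }0\le r'\le r .\label{eq:clip}
\end{equation}
Suppose that on each ray the limit in Eq.~(\ref{eq:circ}) has modulus at most $\sqrt\epsilon$ at some scaled radius not exceeding $X$. Applying Eq.~(\ref{eq:clip}) to its real part and averaging over $\varphi$ gives $G(X)\le\sqrt\epsilon$, that is, $X\ge j_\epsilon$. For every $N$, therefore,
\begin{equation}
\liminf_{k\to\infty}MR_\epsilon\ge j_\epsilon\coth\tau .\label{eq:bench}
\end{equation}
This is our benchmark.

\subsection{Optimal isotropic sub-Planck features}\label{sec:exact}

Fix a circle $|\delta|^2=t$ with
\begin{equation}
0<t\le\min\Big\{\frac13,\frac1{2k+1}\Big\}.\label{eq:range}
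\end{equation}
This range extends to the width of a coherent state and so covers the sub-Planck regime. Fix also $0\le\epsilon<(1-t)^{2k}$, since larger values are met by $\ket{k,0}$. Put
\begin{equation}
\eta=\sqrt\epsilon\,(1-t)^{-k},\qquad u_n=y_n-y_{n+1},
\end{equation}
and let $m$ be the first index with $y_m\le\eta$. Select two levels $a<b$ as follows.
\begin{enumerate}
\item[(i)] If $y_m+mu_{m-1}<1$, take $a=m-1$ and $b=m$.
\item[(ii)] Otherwise, take $a=0$, and let $b$ be the largest $n\ge1$ that maximizes $\sigma_n=(1-y_n)/n$.
\end{enumerate}

\textbf{Result 1.} \emph{Among all probes of index $k$ with $S\le\epsilon$ on the whole circle, the minimum of $\nb$ is}
\begin{equation}
\nb_{\min}=(1-p)a+pb,\qquad p=\frac{y_a-\eta}{y_a-y_b}.\label{eq:nmin}
\end{equation}
\emph{It is attained by the state}
\begin{equation}
\ket\Psi=\sqrt{1-p}\,\ket{k,a}\ket{\uparrow}+\sqrt p\,\ket{k,b}\ket{\downarrow},\label{eq:opt}
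\end{equation}
\emph{whose overlap is exactly isotropic at every radius. No probe that occupies infinitely many levels attains it.}

The last statement applies to all circular states and to their Kerr-generated analogues~\cite{Akhtar26}. For two modes with $\Delta\ge1$, the ancillary qubit is unnecessary, because
\begin{equation}
\sqrt{1-p}\,\ket{a+\Delta,a}+\sqrt p\,\ket{b,b+\Delta}
\end{equation}
has the same index, energy, and overlap as $\ket\Psi$.

The derivation uses two properties proved in Appendix~\ref{app:seq}. There is a first index $m_0$ with $y_{m_0}\le0$, and:
\begin{enumerate}
\item[(P1)] The differences $u_0,\dots,u_{m_0-1}$ are positive. They increase up to a peak, possibly at either end, and do not increase afterwards.
\item[(P2)] $y_{n+1}\ge y_{n-1}-2u_{m_0-1}$ for every $n\ge m_0$.
\end{enumerate}
Let $L$ be the straight line through $(a,y_a)$ and $(b,y_b)$. We show that $y_a>\eta\ge y_b$ and that
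\begin{equation}
y_n\ge L(n)\quad\text{for all }n\ge0 .\label{eq:line}
\end{equation}
Note that $m\le m_0$ and that $\sigma_n$ is the average of $u_0,\dots,u_{n-1}$.

In case (i), $u_{m-1}<\sigma_m$, so the index $m-1$ lies beyond the peak. By (P1), $u_n\le u_{m-1}$ for $m-1\le n<m_0$. This proves Eq.~(\ref{eq:line}) for $m-1\le n\le m_0$, and (P2) extends it in steps of two to all larger $n$. For $n<m-1$, the increments of $y_n-L(n)$ are $u_{m-1}-u_n$. By (P1), the positive increments all precede the others. Thus $y_n-L(n)$ has its minimum on $[0,m-1]$ at an endpoint. It is positive at $0$ and vanishes at $m-1$, which completes this case.

In case (ii), $u_{m-1}\ge\sigma_m$. The sequence $y_n$ is bounded because $|d_n|\le1$. Hence $\sigma_n\to0$, and $b$ exists since $\sigma_1>0$. Equation~(\ref{eq:line}) is just the statement $\sigma_n\le\sigma_b$. Suppose that $\sigma_{n+1}<\sigma_n$ for some $n<m$. Then $u_n<\sigma_{n+1}$, so $n$ lies beyond the peak, and (P1) gives $u_{m-1}<\sigma_m$, a contradiction. Therefore $\sigma_1\le\dots\le\sigma_m$ and $b\ge m$. It follows that
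\begin{equation}
y_b=1-b\sigma_b\le1-m\sigma_m=y_m\le\eta .
\end{equation}

Now let a probe have $S\le\epsilon$ on the circle. Equations~(\ref{eq:avg}) and (\ref{eq:line}) give
\begin{equation}
L(\nb_{\min})=\eta\ge\sum_np_ny_n\ge L(\nb).
\end{equation}
Since $L$ decreases, $\nb\ge\nb_{\min}$. Equality requires $y_n=L(n)$ on every occupied level. Only finitely many levels qualify, because $y_n$ is bounded and $L(n)\to-\infty$. Finally, $\ket\Psi$ has $\chi=(1-p)d_a+pd_b$, which is independent of $\varphi$ and equals $\sqrt\epsilon$ on the circle. This proves Result~1.

A single number state is often optimal. Let $\epsilon=0$, and let $t$ be the first zero of $y_m$. Appendix~\ref{app:series} shows that case (i) applies, with $p=1$, whenever
\begin{equation}
m(m+1)<2k(m-3).\label{eq:fock}
\end{equation}
For the value $k=12$ used in Ref.~\cite{Akhtar26}, this covers $4\le m\le19$. The coherent components considered there have $\tau=1.5$, and their energy $\nb\approx16.2$ lies in this interval.

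The argument also settles the HW problem. \emph{No probe with mean photon number at most $m\ge1$ has vanishing overlap on a circle smaller than the first zero circle of the Fock state $\ket m$.} Indeed, let $|\alpha|^2>0$ lie below the first zero of the Laguerre polynomial $\mathcal L_m$, which is at most $1$, and put $t=|\alpha|^2/(2k+1)$. As $k\to\infty$, $y_n\to\mathcal L_n(|\alpha|^2)$, which is positive for $n\le m$. For large $k$ we thus have $m_0>m$, and the peak in (P1) is at $n=0$ (Appendix~\ref{app:seq}). By (P1) and (P2), the line through the levels $m$ and $m+1$ lies below every $y_n$. Passing to the limit in this inequality, term by term, gives $\sum_np_n\mathcal L_n\ge\mathcal L_m>0$. The direction-averaged HW amplitude $\ee^{-|\alpha|^2/2}\sum_np_n\mathcal L_n$ is therefore nonzero.

\subsection{Displacement sensitivity}

A noncircular contour might conceivably fit inside the best circle. We now show that it cannot do so to leading order at large energy. For $0\le\gamma\le1$, define
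\begin{align}
s_\gamma(\nu)&=\sqrt{\nu(1-\gamma+\gamma\nu)},\qquad
\nu_x=\frac{1-J_0(x)}{1-\sqrt\epsilon},\\
C(\gamma,\epsilon)&=\min_{j_\epsilon\le x\le\pi}\frac{x}{s_\gamma(\nu_x)} .\label{eq:C}
\end{align}

\textbf{Result 2.} \emph{Fix $0\le\epsilon<1$. Every sequence of probes, each of definite index $k$, with $\nb\to\infty$ and $\nb/(\nb+2k)\to\gamma$ obeys}
\begin{equation}
\liminf\,2R_\epsilon\sqrt{\nb(\nb+2k)}\ge C(\gamma,\epsilon).\label{eq:res2a}
\end{equation}
\emph{Every sequence of two-mode probes with $M\to\infty$ obeys}
\begin{equation}
\begin{split}
&\liminf MR_\epsilon\ge(1-\sqrt\epsilon)\,C_*,\\
&C_*=\min_{0<x\le\pi}\frac{x}{1-J_0(x)}\approx2.3622 .
\end{split}\label{eq:res2b}
\end{equation}
\emph{The first bound is attained by states of the form~(\ref{eq:opt}) with $a=0$. The second is attained, without an ancilla, by the exactly isotropic states}
\begin{equation}
\ket\Phi=\sqrt{1-p}\,\ket{0,0}+\sqrt p\,\ket{b+1,b},\label{eq:Phi}
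\end{equation}
\emph{with $p(2b+1)=M-1$ and $p\approx0.856(1-\sqrt\epsilon)$.}

To derive Eq.~(\ref{eq:res2a}), pass to a subsequence on which its left side has a finite limit $X$, and put $r=\mathrm{artanh}\,R_\epsilon$. On each ray, $\braket{\cos(r'\hat Q_\varphi)}\le\sqrt\epsilon$ for some $r'\le r$. Equation~(\ref{eq:clip}) gives $\braket{f(r\hat Q_\varphi)}\le\sqrt\epsilon$, and averaging over $\varphi$ yields
\begin{equation}
\sum_np_n\bra{k,n}f(r\hat Q_0)\ket{k,n}\le\sqrt\epsilon .\label{eq:clipavg}
\end{equation}

Here $(2k+1)R_\epsilon^2=O(1/\nb)$. Consider levels for which $\nu=n/\nb$ converges. At $|\delta|=R_\epsilon$ they have $x_n\to x=Xs_\gamma(\nu)$. By Eq.~(\ref{eq:bessel}), the characteristic function of $r\hat Q_0$ in $\ket{k,n}$ tends to $v\mapsto J_0(vx)$, which is that of $x\cos\theta$ with $\theta$ uniform. L\'evy's continuity theorem shows that the matrix element in Eq.~(\ref{eq:clipavg}) tends to
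\begin{equation}
H(\nu)=G\big(Xs_\gamma(\nu)\big).
\end{equation}
Since this holds along every convergent sequence of $\nu$, it holds uniformly for bounded $\nu$.

The variable $\nu$ has mean $1$, so along a further subsequence its distribution converges. The matrix elements have modulus at most $1$, and the limiting distribution therefore satisfies
\begin{equation}
\mathbb E\,\nu\le1,\qquad\mathbb E\,H(\nu)\le\sqrt\epsilon .\label{eq:limitLP}
\end{equation}
Appendix~\ref{app:env} shows that these conditions force $X\ge C(\gamma,\epsilon)$.

For Eq.~(\ref{eq:res2b}), let $MR_\epsilon\to X$, sum also over the sectors in Eq.~(\ref{eq:clipavg}), and put $\nu=2(n+k)/M$. For bounded $\nu$ we again have $(2k+1)R_\epsilon^2\to0$, and now $x_n\le MR_\epsilon\nu$. Because $G$ decreases, Eq.~(\ref{eq:limitLP}) holds with $\gamma=1$. The bound follows from $C(1,\epsilon)=(1-\sqrt\epsilon)C_*$ (Appendix~\ref{app:env}).

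To attain Eq.~(\ref{eq:res2a}), let $x$ minimize Eq.~(\ref{eq:C}), and take $a=0$, $b=\lceil\nu_x\nb\rceil$, and $p=\nb/b$. At the scaled radius $X=2|\delta|\sqrt{\nb(\nb+2k)}$, the real and isotropic amplitude tends to
\begin{equation}
1-\frac{1-J_0\big(Xs_\gamma(\nu_x)\big)}{\nu_x}.
\end{equation}
This function crosses $\sqrt\epsilon$ with negative slope at $X=C(\gamma,\epsilon)$. The exact amplitude thus equals $\sqrt\epsilon$ on a circle whose scaled radius tends to this value. The same calculation with $\gamma=1$ and $2b\sim\nu_xM$ applies to $\ket\Phi$, whose two components lie in different sectors. This proves Result~2.

For $\epsilon=0$, the optimum changes character at
\begin{equation}
\gamma_c=\frac{2}{jJ_1(j)}-1\approx0.602 .
\end{equation}
If $\gamma\le\gamma_c$, then $C(\gamma,0)=j$, which number states attain. Circular states have $\gamma=\tanh^2(\tau/2)$ and approach the same constant when Eq.~(\ref{eq:circ}) is taken to large even $N$. If $\gamma>\gamma_c$, then $C(\gamma,0)<j$, so a component in the lowest level improves on both families. Vacuum admixtures have been used before in local phase estimation~\cite{Rivas}.

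Result~2 also clarifies the role of $k$. We have $2\sqrt{\nb(\nb+2k)}=\sqrt{M^2-4k^2}$ and $C(\gamma,\epsilon)\ge C(1,\epsilon)$. At a fixed photon number, a macroscopic imbalance between the modes therefore worsens the best resolution. The $1/k$ scaling of circular states comes from the growth of their energy with $k$.

Table~\ref{tab} compares the constants. At $\tau=1.5$, the optimal radius is smaller than that of any circular state by at least 11\% for $\epsilon=0$ and 44\% for $\epsilon=1/2$. Each row uses its own optimal state.

\begin{table}[t]
\caption{Large-energy values of $M$ times the radius. The circular-state entries refer to $k\to\infty$ at any fixed $N$ and $\tau$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Criterion & \multicolumn{2}{c}{Circular states} & Optimum\\
 & $\tau=1.5$ & any $\tau$ & \\ \hline
$S=0$ & $\ge2.656$ & $>2.404$ & $2.362$\\
$S\le1/2$ & $\ge1.244$ & $>1.126$ & $0.692$\\
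No revivals & $\infty$ & $\infty$ & $4.012$
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds carry over to the Wigner function $W(\zeta)=\mathrm{tr}[\hat\rho\hat D(\zeta)\hat\Pi\hat D^\dagger(\zeta)]$, where $\hat\Pi=(-1)^{\hat K_0-k}$~\cite{Seyfarth}. A state with full central contrast, $W(0)=1$, has $\hat\Pi\hat\rho=\hat\rho$. This includes the circular states with even $N$. Since $\hat\Pi\hat D^\dagger(\zeta)=\hat D(\zeta)\hat\Pi$, such a state satisfies
\begin{equation}
W(\zeta)=\chi\Big(\frac{2\zeta}{1+|\zeta|^2}\Big).
\end{equation}
To leading order, its central Wigner feature has outer radius at least $C_*/(2M)$. The state $\ket\Phi$ with even $b$ attains this radius with an exactly circular feature.

\subsection{Sensitivity without revivals}

Along each ray, the limit in Eq.~(\ref{eq:circ}) is a finite trigonometric sum and returns arbitrarily close to $1$. Circular states are thus almost blind to certain displacements beyond their first zero. Even the isotropic profile $J_0^2$ rises again to $0.16$. These revivals can be removed at a constant cost in resolution.

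Let $\tilde g$ denote the unitary Fourier transform of $g$ on $\mathbb R^2$, and set
\begin{equation}
\Lambda=\min_g\int|\xi|\,|\tilde g(\xi)|^2d^2\xi ,\label{eq:Lambda}
\end{equation}
where $g$ is normalized and vanishes outside the unit disk. This is the lowest Dirichlet eigenvalue of $\sqrt{-\nabla^2}$. The minimizer is radial, and Dyda, Kuznetsov, and Kwa\'snicki obtained $\Lambda=2.006119\ldots$~\cite{DKK}.

\textbf{Result 3.} \emph{If a sequence of two-mode probes with $M\to\infty$ and radii $R$ satisfies $\sup_{R\le|\delta|<1}S(\delta)\to0$, then}
\begin{equation}
\liminf MR\ge2\Lambda\approx4.0122 .
\end{equation}
\emph{The bound is attained by pure, exactly isotropic two-mode states.}

For the lower bound, suppose that $MR\to X<\infty$. The variable $x=2R\sqrt{n(n+2k)}$ has mean at most $MR$. Along a subsequence, its distribution converges to some $\mu$ with mean at most $X$. Apply Eqs.~(\ref{eq:avg}) and (\ref{eq:bessel}) at $|\delta|=vR$, truncating $2(n+k)/M$ as before. This gives
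\begin{equation}
F(v)\equiv\int J_0(vx)\,d\mu(x)=0\quad\text{for }v\ge1 .\label{eq:F}
\end{equation}

The function $F$ is the characteristic function of the isotropic planar distribution with radial law $\mu$. By Fourier inversion, that distribution has density $\omega(|\xi|)$, where
\begin{equation}
\omega(z)=\frac1{2\pi}\int_0^1F(v)J_0(vz)\,v\,dv .
\end{equation}
We write $\omega$ as a sum of squares. This idea goes back to Rudin~\cite{Rudin}, and the analogous second-moment problem is solved in Ref.~\cite{EGR}.

The function $\omega$ is entire, has exponential type at most $1$, and is bounded and nonnegative on the real line. By Akhiezer's theorem~\cite{Boas}, any such function equals $|h|^2$ on the real line, with $h$ entire of type at most $1/2$. Since $\omega$ is even, $\omega=|h_e|^2+|h_o|^2$, where $h_e$ and $h_o$ are the even and odd parts of $h$. The three functions
\begin{equation}
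h_e(|\xi|),\qquad\frac{\xi_1}{|\xi|}h_o(|\xi|),\qquad\frac{\xi_2}{|\xi|}h_o(|\xi|)
\end{equation}
are entire in $(\xi_1,\xi_2)$, of type at most $1/2$, and their squared moduli sum to $\omega(|\xi|)$. By the Paley-Wiener theorem~\cite{SteinWeiss}, they are Fourier transforms of square-integrable functions supported in the disk of radius $1/2$. Applying the rescaled Eq.~(\ref{eq:Lambda}) to each of them gives
\begin{equation}
X\ge\int|\xi|\,\omega(|\xi|)\,d^2\xi\ge2\Lambda .
\end{equation}

For attainability, let $g$ be the minimizer rescaled to radius $1/2$, and let $\mu$ be the law of $|\xi|$ under $|\tilde g|^2$. Its mean is $2\Lambda$. Equation~(\ref{eq:F}) holds because $F$ is the autocorrelation of $g$. Approximate $\mu$, weakly and in the mean, by finitely many points $z_l>0$ with weights $\pi_l$.

The sums $\sum_l\pi_lJ_0(vz_l)$ converge to $F(v)$ uniformly on bounded intervals. For $v\ge V$, their modulus is at most $\sum_l\pi_l\min\{1,(Vz_l)^{-1/2}\}$. This bound converges to the corresponding integral over $\mu$, which vanishes as $V\to\infty$ because $\mu$ has no atom at zero. For any $\vartheta>0$ we can therefore arrange that
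\begin{equation}
\sum_l\pi_lz_l\le2\Lambda+\vartheta,\qquad
\sup_{v\ge1}\Big|\sum_l\pi_lJ_0(vz_l)\Big|\le\vartheta .
\end{equation}

Now place each point in its own sector, $l=0,1,2,\dots$:
\begin{equation}
\ket\Xi=\sum_l\sqrt{\pi_l}\,\ket{n_l+l,n_l},\qquad n_l=\Big\lceil\frac{z_l}{2R}\Big\rceil .
\end{equation}
Its overlap is exactly isotropic, and $MR\to\sum_l\pi_lz_l$ as $R\to0$. By Eq.~(\ref{eq:bessel}), its amplitude at $|\delta|=vR$ tends to $\sum_l\pi_lJ_0(vz_l)$ uniformly for $1\le v\le V$.

For larger $|\delta|$, we use the classical bound~\cite{Szego}, valid for fixed $\beta\ge0$ and all $0<t<1$,
\begin{equation}
t^{1/4}(1-t)^{\beta/2+1/4}\,\big|P_n^{(0,\beta)}(1-2t)\big|\le\frac{B_\beta}{\sqrt n},
\end{equation}
where $B_\beta$ is a constant. It implies $|d_n|\le B_{2k-1}(n|\delta|)^{-1/2}$. The amplitude of $\ket\Xi$ is thus $O(V^{-1/2})$ on $VR\le|\delta|<1$, uniformly in $R$. Taking $V$ large and then $R$ small gives $|\chi|\le2\vartheta$ for all $|\delta|\ge R$. Letting $\vartheta\to0$ proves Result~3.

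\section{SUMMARY}\label{sec:summary}

We have determined the finest isotropic sub-Planck features available to SU(1,1) states. For a displacement of given size, the exact optimum uses two adjacent levels, or the lowest level and one excited level. It needs strictly less energy than any circular state. For two modes at large photon number, the best zero radius is $2.3622/M$, even when noncircular contours are admitted. Suppressing the overlap at every larger displacement raises the best radius to $4.0122/M$. The HW limit shows that Fock states have the smallest zero circle at their mean photon number.

Result~1 holds at finite energy, whereas Results~2 and 3 are sharp to leading order. The lower bounds remain valid for noisy probes, but attaining them assumes ideal preparation and measurement. We have not addressed the generation of the optimal states or the optimum in the presence of loss.

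\appendix

\section{Shape of the Jacobi sequence}\label{app:seq}

Put $\beta=2k-1$, $w_n=2n+2k$, $c_{-1}=0$, and, for $n\ge0$,
\begin{equation}
c_n=\frac{(n+1)(n+2k)}{2n+2k+1}=\frac{w_n+1}{4}-\frac{\beta^2}{4(w_n+1)} .
\end{equation}
The sequence $c_0,c_1,\dots$ is positive, increasing, and concave. The three-term recurrence of the Jacobi polynomials~\cite{Szego} reads
\begin{equation}
c_nu_n-c_{n-1}u_{n-1}=tw_ny_n .\label{eq:rec}
\end{equation}
As long as $y_0,\dots,y_n$ are positive, summation gives $u_n\ge2kt/c_n\ge2kt/(n+1)$. The harmonic series diverges, so $m_0$ exists, and $u_n>0$ for $n<m_0$.

\emph{Proof of (P1).} Let $\kappa_n=(c_n-c_{n-1})/w_n$ and $e_n=\kappa_n-\kappa_{n+1}$. Divide Eq.~(\ref{eq:rec}) by $w_n$ and subtract consecutive equations to obtain
\begin{equation}
\frac{c_{n+1}}{w_{n+1}}(u_{n+1}-u_n)=\frac{c_{n-1}}{w_n}(u_n-u_{n-1})+(e_n-t)u_n .\label{eq:second}
\end{equation}
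For $n\ge1$, and also for $n=0$ when $k>1/2$,
\begin{equation}
\kappa_n=\frac1{2w_n}\Big(1+\frac{\beta^2}{w_n^2-1}\Big),
\end{equation}
which is convex in $w_n>1$. For $1/4\le k\le1/2$, we have $\kappa_0=1/(2k+1)\ge1/2>2\kappa_1$. Thus $\kappa_n$ is a convex sequence in all cases, and $e_n$ decreases.

Let $i<m_0-1$ be the first index with $u_{i+1}\le u_i$, if there is one. The first term on the right of Eq.~(\ref{eq:second}) is nonnegative at $n=i$, so $e_i\le t$. Hence $e_n\le t$ for all $n\ge i$. Induction with Eq.~(\ref{eq:second}) gives $u_{n+1}\le u_n$ for $i\le n<m_0$, which proves (P1). In particular, the peak is at $n=0$ whenever $t\ge e_0=2/[(k+1)(2k+3)]$.

\emph{Proof of (P2).} We use a discrete version of Sonin's monotone-energy method~\cite{Szego}. For $n\ge1$, put $\bar c_n=(c_n+c_{n-1})/2$, $\bar u_n=(u_n+u_{n-1})/2$, and
\begin{align}
\alpha_n&=\frac{c_n-c_{n-1}}{2\bar c_n}\in(0,1),\\
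q_n&=\frac{tw_n}{\bar c_n}=\frac{4t}{1-\beta^2/(w_n^2-1)} .
\end{align}
The sequence $q_n$ is nonincreasing, and
\begin{equation}
q_1=\frac{2t(2k+1)(2k+3)}{6k+1}=4t\Big(1+\frac{\beta^2}{12k+2}\Big)\le\frac{10}7 .
\end{equation}
For $k\ge1$, this follows from the first form and $(2k+1)t\le1$. For $1/4\le k\le1$, it follows from the second form, $t\le1/3$, and $\beta^2/(12k+2)\le1/14$.

Concavity of $c_n$ gives $\bar c_{n+1}-\bar c_n\le2\alpha_n\bar c_n$. Since $q_{n+1}\ge q_n\bar c_n/\bar c_{n+1}$,
\begin{equation}
0\le q_n-q_{n+1}\le2\alpha_nq_n .\label{eq:dq}
\end{equation}
Equation~(\ref{eq:rec}) is equivalent to either of
\begin{align}
u_n&=(1-\alpha_n)\bar u_n+q_ny_n/2,\\
u_{n-1}&=(1+\alpha_n)\bar u_n-q_ny_n/2 .
\end{align}
Define $E_n=u_{n-1}^2+q_ny_{n-1}y_n$. Substituting these relations, with $y_{n-1}=y_n+u_{n-1}$ and $y_{n+1}=y_n-u_n$, gives
\begin{align}
E_n&=(1+\alpha_n)^2\bar u_n^2+q_n(1-q_n/4)y_n^2\ge\bar u_n^2,\\
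E_{n+1}&=E_n-4\alpha_n\bar u_n^2-(q_n-q_{n+1})y_ny_{n+1}.
\end{align}
Completing the square in $y_n$ shows that
\begin{equation}
y_ny_{n+1}=\Big(1-\frac{q_n}2\Big)y_n^2-(1-\alpha_n)\bar u_ny_n\ge-\frac{\bar u_n^2}{4-2q_n}.
\end{equation}
Together with Eq.~(\ref{eq:dq}) and $q_n<8/5$, this yields
\begin{equation}
E_{n+1}-E_n\le-\alpha_n\bar u_n^2\Big(4-\frac{q_n}{2-q_n}\Big)\le0 .
\end{equation}
Because $y_{m_0-1}y_{m_0}\le0$, we conclude that $\bar u_n^2\le E_{m_0}\le u_{m_0-1}^2$ for $n\ge m_0$. Since $y_{n-1}-y_{n+1}=2\bar u_n$, this proves (P2).

\section{Series estimates}\label{app:series}

With $\lambda_n=n(n+2k)$, Eq.~(\ref{eq:y}) becomes
\begin{equation}
y_n=\sum_{l\ge0}\frac{(-1)^l}{(l!)^2}\prod_{i=0}^{l-1}\max\{t\lambda_n-t\lambda_i,0\}.\label{eq:series}
\end{equation}
Replacing the product by $(t\lambda_n)^l$ gives $J_0(x_n)$. Since $\lambda_i\le(2k+1)i^2$, the replacement changes the product by at most $(2k+1)t\,l^3(t\lambda_n)^{l-1}/3$. Summing over $l$ and using $(1-t)^k=1+O\big((2k+1)t\big)$ proves Eq.~(\ref{eq:bessel}).

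Next assume Eq.~(\ref{eq:fock}), which requires $m\ge4$. At $t\lambda_m=2$, the terms of Eq.~(\ref{eq:series}) decrease in modulus from $l=1$ onwards, and the first three have a negative sum. The first zero of $y_m$ therefore has $t\lambda_m<2$ and satisfies Eq.~(\ref{eq:range}). By the interlacing of zeros, $y_0,\dots,y_{m-1}$ are positive there.

Subtracting consecutive series gives
\begin{equation}
u_{m-1}=t(2m+2k-1)\,{}_2F_1(1-m,m+2k;2;t).
\end{equation}
With $z=t(m-1)(m+2k)<2$, this alternating hypergeometric series is at most $1-z/2+z^2/12$. The function $z-z^2/2+z^3/12$ increases to $2/3$ on $[0,2]$. Hence
\begin{equation}
mu_{m-1}\le\frac{2m(2m+2k-1)}{3(m-1)(m+2k)},
\end{equation}
and the right side is below $1$ precisely when Eq.~(\ref{eq:fock}) holds.

\section{Solution of the limiting problem}\label{app:env}

Equation~(\ref{eq:limitLP}) requires $X>0$. For $x\le\pi$ we have $-xG'(x)=xJ_1(x)$, whose derivative is $xJ_0(x)$. For $x\ge\pi$,
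\begin{equation}
-xG'(x)=\frac2\pi\int_0^\pi\frac{z\sin z}{\sqrt{x^2-z^2}}\,dz .
\end{equation}
Thus $-xG'(x)$ is positive and decreasing for $x\ge j$.

Put $x=Xs_\gamma(\nu)$. Since $\ln x$ is increasing and concave in $\nu$, the slope $-H'=-xG'(x)\,d\ln x/d\nu$ decreases for $x\ge j$. For $x\le\pi$,
\begin{equation}
-H'(\nu)=\frac X2\,\frac{J_1(x)}x\sqrt{(1-\gamma)^2X^2+4\gamma x^2}.
\end{equation}
This is log-concave in $x^2$, because $J_1(x)/x=\frac12\prod_i(1-x^2/j_{1,i}^2)$ and all positive zeros $j_{1,i}$ of $J_1$ exceed $\pi$. Hence $-H'$ has a single peak, possibly at $\nu=0$.

The bounded, decreasing function $H$ is therefore first concave and then convex. Its convex envelope is a chord starting at $(0,1)$, possibly of zero length, followed by $H$ itself. By Jensen's inequality and Eq.~(\ref{eq:limitLP}), the envelope is at most $\sqrt\epsilon$ at $\nu=1$. Let $\nu$ be the larger of $1$ and the endpoint of the chord. Then $(1-\sqrt\epsilon)\nu\le1-G(x)$, so that $x\ge j_\epsilon$ and
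\begin{equation}
X=\frac{x}{s_\gamma(\nu)}\ge x\Big/s_\gamma\Big(\frac{1-G(x)}{1-\sqrt\epsilon}\Big).\label{eq:last}
\end{equation}
We have $d\ln s_\gamma/d\ln\nu\le1$. For $x\ge\pi$, the logarithmic derivative of the right side with respect to $\ln x$ is thus at least $1-\pi J_1(\pi)>0.1$. Its minimum lies in $[j_\epsilon,\pi]$, where $G=J_0$. This proves $X\ge C(\gamma,\epsilon)$.

For $\epsilon=0$, the same derivative on $[j,\pi]$ is
\begin{equation}
1-\frac{xJ_1(x)}2\Big[\frac1{1-J_0(x)}+\frac\gamma{1-\gamma J_0(x)}\Big].
\end{equation}
It increases with $x$ and equals $1-(1+\gamma)jJ_1(j)/2$ at $x=j$. The minimum is therefore at $j$ if and only if $\gamma\le\gamma_c$.

For $\gamma=1$, Eq.~(\ref{eq:C}) minimizes $(1-\sqrt\epsilon)x/[1-J_0(x)]$. The function $[1-J_0(x)]/x$ is the running average of $J_1$, and so has a single peak on $(0,\pi]$. The peak solves $xJ_1(x)=1-J_0(x)$. Tabulated Bessel values place it at $x\approx2.758>j$, where $J_0\approx-0.1677$. This gives $C(1,\epsilon)=(1-\sqrt\epsilon)C_*$ and the values of $C_*$ and $p$ quoted in Result~2.

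\section*{DATA AVAILABILITY}
The results are analytical. No data were generated and no simulations were performed.

\begin{thebibliography}{99}
\bibitem{Zurek} W. H. Zurek, Nature \textbf{412}, 712 (2001).
\bibitem{Toscano} F. Toscano, D. A. R. Dalvit, L. Davidovich, and W. H. Zurek, Phys. Rev. A \textbf{73}, 023803 (2006).
\bibitem{Shukla} A. Shukla and B. C. Sanders, Phys. Rev. A \textbf{108}, 043719 (2023).
\bibitem{Tang} S. Tang, S. Luo, and Y. Zhang, Phys. Rev. A \textbf{112}, 023712 (2025).
\bibitem{Tan} T. Hailin, N. Akhtar, and G. Xianlong, Phys. Rev. Appl. \textbf{24}, 024053 (2025).
\bibitem{Akhtar22} N. Akhtar, B. C. Sanders, and G. Xianlong, Phys. Rev. A \textbf{106}, 043704 (2022).
\bibitem{Akhtar26} N. Akhtar, J.-X. Peng, T. Aziz, X. Yang, and D. Wang, Finer sub-Planck structures and displacement sensitivity of SU(1,1) circular states, arXiv:2602.14752.
\bibitem{Wolf} F. Wolf \emph{et al.}, Nat. Commun. \textbf{10}, 2929 (2019).
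\bibitem{Gorshenin} V. L. Gorshenin and F. Ya. Khalili, Using non-Gaussian quantum states for detection of a given phase shift, arXiv:2405.07049.
\bibitem{Gorecki} W. G\'orecki, A. Riccardi, and L. Maccone, Phys. Rev. Lett. \textbf{129}, 240503 (2022).
\bibitem{Grochowski} P. T. Grochowski and R. Filip, Phys. Rev. Lett. \textbf{135}, 230802 (2025).
\bibitem{Du} S. Du, S. Liu, F. E. S. Steinhoff, and G. Vitagliano, Characterizing resources for multiparameter estimation of SU(2) and SU(1,1) unitaries, arXiv:2412.19119.
\bibitem{NairYen} R. Nair and B. J. Yen, Phys. Rev. Lett. \textbf{107}, 193602 (2011).
\bibitem{Sharma} K. Sharma, M. M. Wilde, S. Adhikari, and M. Takeoka, New J. Phys. \textbf{20}, 063025 (2018).
\bibitem{ML} N. Margolus and L. B. Levitin, Physica D \textbf{120}, 188 (1998).
\bibitem{Perelomov} A. Perelomov, \emph{Generalized Coherent States and Their Applications} (Springer, Berlin, 1986).
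\bibitem{Rivas} \'A. Rivas and A. Luis, New J. Phys. \textbf{14}, 093052 (2012).
\bibitem{Seyfarth} U. Seyfarth, A. B. Klimov, H. de Guise, G. Leuchs, and L. L. S\'anchez-Soto, Quantum \textbf{4}, 317 (2020).
\bibitem{DKK} B. Dyda, A. Kuznetsov, and M. Kwa\'snicki, Eigenvalues of the fractional Laplace operator in the unit ball, arXiv:1509.08533.
\bibitem{Rudin} W. Rudin, Duke Math. J. \textbf{37}, 49 (1970).
\bibitem{EGR} W. Ehm, T. Gneiting, and D. Richards, Trans. Am. Math. Soc. \textbf{356}, 4655 (2004).
\bibitem{Boas} R. P. Boas, \emph{Entire Functions} (Academic, New York, 1954), Sec.~7.5.
\bibitem{SteinWeiss} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces} (Princeton University Press, Princeton, 1971), Chap.~III, Sec.~4.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Secs.~4.5, 7.31, and 7.32.
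\end{thebibliography}
\end{document}
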